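\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HC}{\mathcal H}
\newcommand{\DC}{\mathcal D}
\newcommand{\RC}{\mathcal R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\FLL}{F_{\mathrm{LL}}}
\newcommand{\FL}{F_{\mathrm{L}}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\dua}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\title{Optimizers of the Levy--Lieb functional are eigenstates:\\
electrons and photons in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

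\begin{document}
\maketitle

\begin{abstract}
We study the pure-state constrained search of density-functional theory for $N\ge2$ electrons on the three-dimensional torus, with Coulomb interaction and minimal coupling to $M\ge0$ quantized modes. For every strictly positive density in $H^2$ and every mean field amplitude, we prove that each optimizer of the Levy--Lieb functional is a low-lying eigenstate of the Hamiltonian, for a unique square-integrable potential and a unique external current. Hence a continuous positive density belongs to a pure eigenstate of such a Hamiltonian if and only if it lies in $H^2$, whatever the interaction and the coupling. The eigenstate can be taken to be a ground state exactly when the Levy--Lieb and Lieb functionals agree, and we exhibit densities where they do not. We also prove that the Levy--Lieb functional is locally semiconcave and generically differentiable, with the potential as its negative derivative. The case $M=0$ is standard density-functional theory.
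\end{abstract}

\section{Introduction}

Density-functional theory (DFT) describes a many-electron system through its one-particle density \cite{HK}. Its quantum-electrodynamical version (QEDFT) adds the mean amplitude of the photon field as a second variable \cite{Rug}. In both theories the internal energy is expressed by the constrained search of Levy \cite{Levy79} and Lieb \cite{Lieb}, a minimization over wavefunctions with prescribed density. The external potential is then commonly treated as the Lagrange multiplier of this constraint. This is how one argues that a minimizing wavefunction solves a Schr\"odinger equation, and that stationary densities belong to ground or excited states \cite{FL,PL,Gor}. In the continuum there is one constraint for each point of space, and the existence of the multiplier needs a proof.

Bakkestuen, Csirik, Laestadius and Penz \cite{Dicke} gave such a proof for the multi-mode Dicke model, where $N$ two-level systems and $M$ modes lead to $N+M$ constraints. They showed that at regular densities every optimizer is an eigenstate, at most the $(N+M)$th excited one. They also noted that the argument appears to have no counterpart in standard DFT, for lack of a tangent space to the density constraint. Excited-state representability was later obtained for general finite-dimensional theories \cite{WLPS}. In the continuum, Garrigue \cite{Gar} constructed potentials that reproduce a density approximately. Exact representability by ensembles was derived from convex duality on lattices \cite{CCR} and in one dimension \cite{Sutter}. For spinless fermions on an interval, non-degeneracy upgrades this to pure states \cite{Corso}. Higher dimensions are described as largely open in \cite{LLO}.

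For the Pauli--Fierz Hamiltonian on $\RR^3$, universal functionals were recently constructed in \cite{CLPT} and a Hohenberg--Kohn theorem was proved in \cite{Csirik}. In that setting arbitrarily soft photons make the pure-state functional convex, and its infimum need not be attained \cite{CLPT}. In a periodic box with an ultraviolet cutoff there are only finitely many modes. Optimizers then exist, and one can ask whether they are eigenstates.

We prove that they are, for interacting electrons in three dimensions, with or without photons. To our knowledge this is the first existence theorem for the multiplier of the pure-state constrained search in a three-dimensional continuum model. Convex duality does not give such a result. The Levy--Lieb functional is not convex \cite{Levy82,Lieb}, and there are smooth positive densities whose optimizers are not ground states for any potential. The ground-state variational principle is therefore unavailable, and the central difficulty is to control how much spectrum lies below an optimizer.

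Our proof starts from a quadratic penalization of the constraint, a device familiar from density-potential inversion \cite{ZMP,PCL} and from harmonic maps \cite{CS}. Viewed as a function of one electron coordinate, the wavefunction is close to a map into the unit sphere of a Hilbert space. If the one-body operator is bounded below by $-K$, we show that this map is regular at the length scale $K^{-1/2}$. Here we borrow the combination of a Bochner identity with a stability inequality from the theory of sphere-valued harmonic maps \cite{SU}, and from its application to eigenvalue optimization by Karpukhin and Stern \cite{KS}. We then bound $K$. One electron is placed in the deepest well, and a second one runs through about $K^{3/2}$ modulated plane waves. One of these states barely changes the density to first order. If $K$ were large, a small correction would turn it into a direction of negative second variation.

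Section~\ref{sec:prelim} introduces the model. Section~\ref{sec:main} states the results: the \emph{optimality theorem} in Section~\ref{sec:LL}, \emph{differentiability} in Section~\ref{sec:diff}, and \emph{pure-state $v$-representability} in Section~\ref{sec:rep}. All proofs are in Section~\ref{sec:proofs}.

\section{Preliminary notions}\label{sec:prelim}

\subsection{Notations and function spaces}

Let $\Omega=\RR^3/\ZZ^3$, $N\ge2$ and $M\ge0$. The Hilbert space is
\[
\HC=\Big(\bigwedge\nolimits^{\!N}L^2(\Omega,\CC^2)\Big)\otimes L^2(\RR^M),
\]
with electron positions $x_k\in\Omega$ and mode coordinates $q\in\RR^M$. We write $q^2=\sum_mq_m^2$ and $\partial_m=\partial/\partial q_m$. If $M=0$, all terms involving $q$ are absent. The field energy is $\Hf=-\Delta_q+\sum_m\omega_m^2q_m^2$ with $\omega_m>0$. The spaces $\DC\subset Q_0\subset\HC$ are defined by finiteness of
\[
\|\Phi\|_Q^2=\|\Phi\|^2+\sum_k\|\nabla_k\Phi\|^2+\|\nabla_q\Phi\|^2+\|q\Phi\|^2,\qquad
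\|\Phi\|_\DC=\|\Phi\|+\sum_k\|\Delta_k\Phi\|+\|\Hf\Phi\|.
\]
The embedding $Q_0\subset\HC$ is compact.

We often single out the first position and identify $\Phi$ with the map
\[
u_\Phi(x)=\sqrt N\,\Phi(x,\cdot)\in\hh,\qquad
\hh=\CC^2\otimes L^2(\Omega,\CC^2)^{\otimes(N-1)}\otimes L^2(\RR^M).
\]
The norm of $\hh$ is written $|\cdot|$, and $(y,y')=\re\dua y{y'}$. Operators on wavefunctions act on $u_\Phi$ through this identification. Thus $\nabla u_\Phi$ is the gradient in $x_1$, and $\nabla_2u_\Phi$ is the gradient in $x_2$. The Sobolev embeddings hold for $\hh$-valued maps. In particular $\Phi\in\DC$ gives $u_\Phi\in H^2(\Omega,\hh)\subset L^\infty\cap W^{1,6}$. Scalar functions and potentials are real unless they are orbitals.

\subsection{Pauli--Fierz Hamiltonian}\label{sec:Ham}

Fix smooth mode functions $\lambda_m:\Omega\to\RR^3$ and bounded functions $\Lambda_m$ on $\Omega$ with values in the Hermitian $2\times2$ matrices. Fix also an even interaction $w$ with $|w(x)|\le C/\operatorname{dist}(x,\ZZ^3)$, for example the periodic Coulomb potential or $w=0$. Put $D_k=-\ii\nabla_k+\sum_mq_m\lambda_m(x_k)$ and
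\[
H_0=\sum_{k=1}^ND_k^2+\Hf+W+Z,\qquad
W=\sum_{k<l}w(x_k-x_l),\qquad Z=\sum_{k,m}q_m\Lambda_m(x_k),
\]
where $\Lambda_m(x_k)$ acts on the $k$th spin. This covers the periodic Pauli--Fierz Hamiltonian with ultraviolet cutoff and Zeeman term. Constant $\lambda_m$ give the long-wavelength model in the velocity gauge, and $Z$ contains spin couplings of Dicke type. For $v\in L^2(\Omega)$ and $j\in\RR^M$ set
\[
H(v,j)=H_0+S_v+j\cdot q,\qquad S_v=\sum_{k=1}^Nv(x_k).
\]
By Hardy's inequality,
\begin{equation}\label{eq:basic}
\|W\Phi\|+\|Z\Phi\|\le C\|\Phi\|_Q,\qquad \dua\Phi{H_0\Phi}\ge c\|\Phi\|_Q^2-C\|\Phi\|^2.
\end{equation}

The next lemma separates the particles. Its proof is the commutator argument used for self-adjointness of Pauli--Fierz operators \cite{Hir,HH}. What matters here is that the constant does not depend on the potential.

\begin{lemma}\label{lem:split}
Let $v\in L^2(\Omega)$ satisfy $-\Delta+v\ge-K$. Put $L_0=\Hf$, $L_k=D_k^2+v(x_k)+K$ for $1\le k\le N$, and $L=\sum_{k=0}^NL_k$. For every $\Phi$ with $\|\Phi\|_\DC<\infty$, antisymmetric or not,
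\begin{equation}\label{eq:split}
\re\dua{L_k\Phi}{L_l\Phi}\ge-C\|\Phi\|^2\quad(k\ne l),\qquad
\sum_{k=0}^N\|L_k\Phi\|^2\le\|L\Phi\|^2+C\|\Phi\|^2,
\end{equation}
with $C$ independent of $v$ and $K$. Moreover, $H(v,j)$ is self-adjoint on $\DC$, with form domain $Q_0$ and compact resolvent.
\end{lemma}

Integration by parts in $q_m$ gives the force balance
\begin{equation}\label{eq:force}
2\re\dua{\partial_m\Psi}{H(v,j)\Psi}=-\dua\Psi{(\partial_mH_0+j_m)\Psi},\qquad\Psi\in\DC.
\end{equation}
Here $\partial_mH_0$, the derivative of the coefficients of $H_0$, is a bounded form on $Q_0$.

\subsection{Constraints}

The \emph{density} and \emph{displacement} of $\Phi\in Q_0$ are $\rho_\Phi=|u_\Phi|^2$ and $\xi_\Phi=\dua\Phi{q\Phi}$. At a reference state $\Psi$, their derivatives in the direction $\chi$ are $2T_\chi$ and $2t_\chi$, where
\[
T_\chi(x)=(u_\chi(x),u_\Psi(x)),\qquad t_\chi=\re\dua\chi{q\Psi}.
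\]
We will use the identities
\begin{equation}\label{eq:T}
\int fT_\chi=\re\dua\chi{S_f\Psi},\qquad T_{\partial_m\Psi}=0,\qquad
t_{\partial_m\Psi}=-\tfrac12\|\Psi\|^2\mathbf e_m,
\end{equation}
where $\mathbf e_m$ is the $m$th unit vector. The \emph{regular} densities are
\[
\RC=\Big\{\rho\in H^2(\Omega):\ \min\rho>0,\ \int\rho=N\Big\},
\]
an open subset of an affine hyperplane in $H^2(\Omega)$. From now on, the constants $c,C>0$ depend only on the data of $H_0$ and on an upper bound $R$ for $\|\rho\|_{H^2}+\|1/\rho\|_\infty+|\xi|$.

\section{Main results}\label{sec:main}

\subsection{Levy--Lieb functional}\label{sec:LL}

For $(\rho,\xi)\in\RC\times\RR^M$ the Levy--Lieb functional is
\[
\FLL(\rho,\xi)=\inf\{\dua\Psi{H_0\Psi}:\ \Psi\in Q_0,\ \rho_\Psi=\rho,\ \xi_\Psi=\xi\}.
\]
The constraint on $\rho_\Psi$ includes $\|\Psi\|=1$. The following is our main theorem. The eigenvalue is absorbed into the additive constant of the potential.

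\begin{theorem}[Optimality]\label{thm:main}
Let $(\rho,\xi)\in\RC\times\RR^M$. Then $\FLL(\rho,\xi)$ is attained, and every optimizer $\Psi$ has the following properties.
\begin{enumerate}[(i)]
\item $\Psi\in\DC$, and there is a unique pair $(v,j)\in L^2(\Omega)\times\RR^M$ with
\[
H(v,j)\Psi=0.
\]
In particular $\FLL(\rho,\xi)=-\int v\rho-j\cdot\xi$.
\item $\|\Psi\|_\DC+\|v\|_2+|j|\le C$.
\item $\dua\chi{H(v,j)\chi}\ge0$ for all $\chi\in Q_0$ with $T_\chi=0$ and $t_\chi=0$.
\item $\Psi$ is low-lying: $H(v,j)$ has at most $C$ non-positive eigenvalues, counted with multiplicity.
\end{enumerate}
\end{theorem}

We call $(v,j)$ the \emph{multipliers} of $\Psi$. In the Dicke model the bound on the excitation level comes from the finite codimension of the tangent space \cite{Dicke}. The space in (iii) has infinite codimension, so (iv) needs a different argument.

\subsection{Differentiability}\label{sec:diff}

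In the $L^1\cap L^3$ topology the universal functional is not differentiable, and Lammert \cite{Lam} suggested working in $H^2$ instead. We give $\RC\times\RR^M$ the topology of $H^2(\Omega)\times\RR^M$.

\begin{theorem}[Differentiability]\label{thm:diff}
Let $(\rho,\xi)\in\RC\times\RR^M$.
\begin{enumerate}[(i)]
\item Let $(v,j)$ be the multipliers of any optimizer. If $\int\sigma=0$ and $\|\sigma\|_{H^2}+|\zeta|\le c$, then
\begin{equation}\label{eq:semi}
\FLL(\rho+\sigma,\xi+\zeta)\le\FLL(\rho,\xi)-\int v\sigma-j\cdot\zeta+C\big(\|\sigma\|_{H^2}^2+|\zeta|^2\big).
\end{equation}
\item $\FLL$ is locally Lipschitz and locally semiconcave. It is Fr\'echet differentiable on a residual, hence dense, subset of $\RC\times\RR^M$.
\item $\FLL$ is differentiable at $(\rho,\xi)$, in the G\^ateaux or the Fr\'echet sense, if and only if all optimizers have the same multipliers $(v,j)$. The derivative is then $-(v,j)$.
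\end{enumerate}
\end{theorem}

This justifies, at regular densities, the principle of Perdew and Levy \cite{PL} on extrema of the energy functional.

\begin{corollary}[Stationary densities]\label{cor:PL}
Let $(v',j')\in L^2(\Omega)\times\RR^M$. Suppose that the functional $\FLL(\rho,\xi)+\int v'\rho+j'\cdot\xi$ has a local minimum, or a vanishing G\^ateaux derivative, at a point of $\RC\times\RR^M$. Then every optimizer at that point is an eigenstate of $H(v',j')$, and its eigenvalue is the value of the functional.
\end{corollary}

\subsection{Pure-state $v$-representability}\label{sec:rep}

Let $\FL\le\FLL$ be the Lieb functional, the infimum of $\Tr H_0\Gamma$ over density matrices with the given density and displacement.

\begin{theorem}[Pure-state $v$-representability]\label{thm:rep}
Let $\rho$ be continuous and strictly positive with $\int\rho=N$, and let $\xi\in\RR^M$.
\begin{enumerate}[(i)]
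\item The pair $(\rho,\xi)$ belongs to an eigenstate of $H(v,j)$, for some $v\in L^2(\Omega)$ and $j\in\RR^M$, if and only if $\rho\in H^2(\Omega)$.
\item Let $\rho\in H^2(\Omega)$. Then $(\rho,\xi)$ belongs to a pure ground state of some such $H(v,j)$ if and only if $\FLL(\rho,\xi)=\FL(\rho,\xi)$. In that case every optimizer is a ground state for its own multipliers.
\end{enumerate}
\end{theorem}

The condition in (i) does not involve $w$, $\lambda_m$ or $\Lambda_m$. A strictly positive eigenstate density of the coupled Coulomb system is therefore reproduced by a pure eigenstate of non-interacting, uncoupled electrons in a local potential. The same holds at every point of an adiabatic connection between the two systems.

Excited states cannot be avoided. The following example is in the spirit of \cite{Levy82,Lieb}.

\begin{proposition}\label{prop:ex}
Let $N=3$, $M=0$ and $w=0$. There is a smooth $\rho\in\RC$ with $\FLL(\rho)>\FL(\rho)$. Every optimizer at this density is an excited eigenstate.
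\end{proposition}

We do not claim that the non-interacting eigenstate is a single Slater determinant, nor that every interacting ground-state density is strictly positive. Our proof also uses the compactness of $\Omega$. On $\RR^3$, a Coulomb ground-state density with no Kohn--Sham ground-state ensemble for potentials in $L^{3/2}+L^\infty$ is reported in \cite{OAI}.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:Ham}}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
By density we may take $\Phi$ smooth with compact support in $q$. For fixed $q$, the operators $L_1,\dots,L_N$ are nonnegative by the diamagnetic inequality, and they act on different variables. Hence $\dua{L_k\Phi}{L_l\Phi}\ge0$ and $\dua{q_m^2\Phi}{L_k\Phi}\ge0$ for $k,l\ge1$. Two integrations by parts give
\[
\re\dua{-\partial_m^2\Phi}{L_k\Phi}=\dua{\partial_m\Phi}{L_k\partial_m\Phi}-\dua\Phi{|\lambda_m(x_k)|^2\Phi}\ge-C\|\Phi\|^2.
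\]
This proves \eqref{eq:split}.

Now take $v=0$ and $K=0$. A semibounded magnetic Schr\"odinger operator with smooth coefficients on a complete manifold is essentially self-adjoint on $C_c^\infty$ \cite{Shu}. This applies to $L$ on $\Omega^N\times\RR^M$. The bounds $\|q^2\Phi\|\le C\|\Hf\Phi\|$ and $\|q\nabla_k\Phi\|^2\le\|q^2\Phi\|\|\Delta_k\Phi\|$, together with \eqref{eq:split}, show that the graph norm of $L$ is equivalent to $\|\cdot\|_\DC$. The operators $W$, $Z$, $j\cdot q$ and $S_v$ with $v\in L^2$ are infinitesimally bounded in this norm. The Kato--Rellich theorem and the compactness of $Q_0\subset\HC$ give the last assertion.
\end{proof}

\subsection{Auxiliary estimates}

We regard functions on $\Omega$ as periodic functions on $\RR^3$ and put
\[
\|g\|_{p,r}=\sup_z\|g\|_{L^p(B_r(z))}.
\]
By covering, $\|g\|_{p,2r}\le C\|g\|_{p,r}$. A \emph{cutoff at scale $r$} is a smooth $\eta$ with $0\le\eta\le1$, equal to $1$ on some $B_r(z)$, supported in $B_{2r}(z)$, and with $r|\nabla\eta|+r^2|\nabla^2\eta|\le C$.

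For $K\ge1$ let $\ell=K^{-1/2}$, and define
\[
\|f\|_K^2=\|\nabla f\|_2^2+K\|f\|_2^2,\qquad\|\chi\|_K^2=\|\chi\|_Q^2+K\|\chi\|^2
\]
for functions on $\Omega$ and for wavefunctions, respectively. We call $g$ \emph{tame} if $\|g\|_{2,\ell}\le C\ell^{-1/2}$. The constant $K$ is tame, and so is every $g$ with $\|g\|_2\le C$. Apply H\"older's inequality and the compact embedding $H^1\subset L^4$ on balls of radius $\ell$, and sum over a covering. For tame $g$ and every $\delta>0$ this gives
\begin{equation}\label{eq:tame}
\int|g||f|^2\le\delta\|\nabla f\|_2^2+C_\delta K\|f\|_2^2,
\end{equation}
also for vector-valued $f$.

For $n\in H^2_{\rm loc}(\RR^3,\hh)$ with $|n|\le C$, we also have
\begin{equation}\label{eq:GN}
r^{1/2}\|\nabla n\|_{4,r}^2\le C\big(1+r^{1/2}\|\nabla^2n\|_{2,r}\big).
\end{equation}
Indeed, scale to $r=1$ and apply H\"older's inequality to $\int\eta^4|\nabla n|^4=-\int(n,\dv(\eta^4|\nabla n|^2\nabla n))$.

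The first lemma is an estimate for the Ginzburg--Landau equation that is uniform in the penalty parameter and in the dimension of the target.

\begin{lemma}\label{lem:GL}
Let $n\in H^2_{\rm loc}(\RR^3,\hh)$ with $|n|\le C_1$, and let $\kappa>0$. Put $\mu=1-|n|^2$, $V=\mu/\kappa$ and $G=-\Delta n-Vn$. Assume that
\begin{equation}\label{eq:stab}
\int Vf^2\le\int\big(|\nabla f|^2+f^2\big)
\end{equation}
for all $f\in H^1$ supported in a ball of radius $2$. Assume also that $X=\|\nabla^2n\|_{2,1}$ is finite and that $(1+X)\|G\|_{2,1}\le1$. Then $X\le C_0$, where $C_0$ depends only on $C_1$.
\end{lemma}

\begin{proof}
In this proof the constants depend only on $C_1$. Let $\eta$ be a cutoff at scale $1$ and $F=|\nabla n|$. Pair the equation with $\eta^2n$, and use $V|n|^2=V-\mu^2/\kappa$ and \eqref{eq:stab} with $f=\eta$. This gives
\begin{equation}\label{eq:GL1}
\|F\|_{2,1}^2+\kappa^{-1}\|\mu\|_{2,1}^2\le C.
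\end{equation}
Next pair the equation with $\dv(\eta^2\nabla n)$ and integrate by parts. Since $(n,\nabla n)=-\nabla\mu/2$, we obtain
\begin{equation}\label{eq:Bochner}
\int\Big(\eta^2|\nabla^2n|^2+2\eta F\,\nabla\eta\cdot\nabla F+\frac{\eta^2|\nabla\mu|^2}{2\kappa}\Big)
=\int\eta^2VF^2-\int(G,\dv(\eta^2\nabla n)).
\end{equation}
The last integral is bounded by $C(1+X)\|G\|_{2,1}\le C$. Put $J=|\nabla^2n|^2-|\nabla F|^2\ge0$. Inserting \eqref{eq:stab} with $f=\eta F$ cancels the cross term and yields
\begin{equation}\label{eq:GL2}
\|J\|_{1,1}+\kappa^{-1}\|\nabla\mu\|_{2,1}^2\le C.
\end{equation}
On the other hand, \eqref{eq:Bochner} and \eqref{eq:GL1} give
\begin{equation}\label{eq:GL3}
X^2\le C(1+X)+\sup_z\int_{B_2(z)}V_+F^2.
\end{equation}

Let $\delta\in(0,1)$ be chosen below. If $\kappa\ge\delta$, then $V\le1/\delta$, and \eqref{eq:GL1} and \eqref{eq:GL3} bound $X$. Let $\kappa<\delta$. We split $B_2(z)\cap\{F>0\}$ into three parts.

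Where $|\nabla\mu|>\delta F$, we have $V_+F^2\le\delta^{-2}|\nabla\mu|^2/\kappa$. By \eqref{eq:GL2} this part contributes at most $C\delta^{-2}$.

By \eqref{eq:GL1}, \eqref{eq:GL2} and Sobolev's inequality, $\|\mu\|_{6,1}^2\le C\kappa$. So the part where $\mu>1/2$ has measure at most $C\kappa^3$. It contributes at most
\[
C\kappa^{-1}(\kappa^3)^{2/3}\|F\|_{6,1}^2\le C\kappa(1+X^2).
\]

On the remaining part, $|n|^2\ge1/2$ and $|\nabla\mu|\le\delta F$. With $\gamma=\nabla F/F$, and with $a,b$ indexing spatial derivatives, expanding the square gives
\[
J=\sum_{a,b=1}^3|\partial_a\partial_bn-\gamma_b\partial_an|^2\ge\tfrac13|\Delta n-\gamma\cdot\nabla n|^2.
\]
Therefore
\[
V|n|^2=-(\Delta n-\gamma\cdot\nabla n,n)+\tfrac12\gamma\cdot\nabla\mu-(G,n)\le C\big(J^{1/2}+\delta|\nabla^2n|+|G|\big).
\]
So $V_+$ has $L^2$ norm at most $C(1+\delta X)$ on this part. By \eqref{eq:GN} the contribution is at most $C(1+\delta X)(1+X)$.

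Altogether $X^2\le C(\delta^{-2}+X+\delta X^2)$. We choose $\delta$ with $C\delta\le1/2$.
\end{proof}

The second lemma inverts the linearized density map. The injectivity contained in part (a) appears in qualitative form in \cite{Cances}.

\begin{lemma}\label{lem:inv}
Let $K\ge1$, $\Psi\in\DC$ and $u=u_\Psi$. Assume that $c\le\rho_\Psi\le C$, that $\|\Psi\|_Q\le C$, and that the functions
\[
|\nabla u|^2\qquad\text{and}\qquad\tau=|\nabla_2u|^2+|\nabla_qu|^2+|qu|^2
\]
are tame. Then the following hold.
\begin{enumerate}[(a)]
\item $\|f\|_{10/7}\le C\|S_f\Psi\|$ for $f\in L^2(\Omega)$.
\item $\|S_f\Psi\|_K\le C\|f\|_K$ for $f\in H^1(\Omega)$.
\item The map $\mathcal Cf=T_{S_f\Psi}$ is an isomorphism of $H^1(\Omega)$. For $T=\mathcal Cf$,
\[
\|S_f\Psi\|\le C\|T\|_{10/3},\qquad\|f\|_K\le C\big(\|\nabla T\|_2+K^{4/5}\|T\|_{10/3}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For smooth $g$ put $c_g=\int g/\int\rho_\Psi$ and $B=\rho_\Psi^{-1}\nabla\Delta^{-1}(g-c_g\rho_\Psi)$. Since $10/3>3$ and $\|\nabla\rho_\Psi\|_2\le C$, we have $\|B\|_\infty+\|\dv B\|_2\le C\|g\|_{10/3}$. Hence
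\[
\chi=c_g\Psi+\sum_k\big(2B(x_k)\cdot\nabla_k+(\dv B)(x_k)\big)\Psi
\]
satisfies $\|\chi\|\le C\|g\|_{10/3}$. In $T_\chi$, the terms with $k\ge2$ are integrals of divergences and vanish. So $T_\chi=c_g\rho_\Psi+\dv(\rho_\Psi B)=g$. By \eqref{eq:T}, $|\int fg|\le C\|g\|_{10/3}\|S_f\Psi\|$, and (a) follows by duality.

(b) By antisymmetry, $\|S_f\Psi\|_K^2\le C\int\big(|\nabla f|^2+f^2(K+|\nabla u|^2+\tau)\big)$. Now use \eqref{eq:tame}.

(c) We have $\mathcal Cf=\rho_\Psi f+(N-1)Pf$, where
\[
Pf(x)=(u(x),f(x_2)u(x)).
\]
The operator $P$ is symmetric and positivity preserving, with $P1=\rho_\Psi$. It is therefore bounded on $L^2$. The Cauchy--Schwarz inequality in $\hh$ gives $|\nabla Pf|^2\le4|\nabla u|^2P(f^2)$. Applying \eqref{eq:tame} in the variable $x_2$ gives $P(|\nabla u|^2)\le C(\tau+K)$, which is tame. Hence, first for smooth $f$ and then by density,
\begin{equation}\label{eq:P}
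\|\nabla Pf\|_2^2\le4\int f^2P(|\nabla u|^2)\le\delta\|\nabla f\|_2^2+C_\delta K\|f\|_2^2.
\end{equation}
As $\delta$ is arbitrary, $P$ is compact on $H^1$. Multiplication by $\rho_\Psi$ is an isomorphism of $H^1$, so $\mathcal C$ is Fredholm of index zero. By (a) and \eqref{eq:T},
\[
c\|f\|_{10/7}^2\le\|S_f\Psi\|^2=\int fT\le\|f\|_{10/7}\|T\|_{10/3}.
\]
Thus $\mathcal C$ is injective, hence invertible, and $\|f\|_{10/7}+\|S_f\Psi\|\le C\|T\|_{10/3}$.

Finally, $\rho_\Psi\nabla f=\nabla T-(N-1)\nabla Pf-f\nabla\rho_\Psi$, and $|\nabla\rho_\Psi|^2$ is tame. So \eqref{eq:P} and \eqref{eq:tame} give $\|f\|_K\le C(\|\nabla T\|_2+K^{1/2}\|f\|_2)$. By interpolation and Young's inequality,
\[
K^{1/2}\|f\|_2\le CK^{1/2}\|f\|_K^{3/8}\|f\|_{10/7}^{5/8}\le\delta\|f\|_K+C_\delta K^{4/5}\|f\|_{10/7}.
\]
Taking $\delta$ small finishes the proof.
\end{proof}

\subsection{Proofs of Section~\ref{sec:LL}}

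\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that optimizers exist. Let $\theta(s)=N^{-1}\int_{[0,s]\times[0,1]^2}\rho$, and let $x^1$ denote the first coordinate of $x$. As in \cite{Lieb}, the orbitals $(\rho/N)^{1/2}e^{2\pi\ii k\theta(x^1)}$, $k=1,\dots,N$, are periodic and orthonormal. Their determinant, with all spins up and multiplied by a Gaussian centered at $\xi$, shows that $\FLL(\rho,\xi)\le C$. Weak convergence in $Q_0$ implies convergence of $\xi_\Phi$. It also implies convergence of $\rho_\Phi$ in $L^2$, since the densities converge in $L^1$ and are bounded in $L^3$. So \eqref{eq:basic} and the direct method give an optimizer.

Fix any optimizer $\Psi_*$ and a number $\alpha\in(0,1]$. The constants below depend neither on $\Psi_*$ and $\alpha$, nor on the small parameter $\eps$ and the number $K$ introduced in Step 2.

\medskip\noindent\emph{Step 1: Penalization.}
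On all of $Q_0$, without a normalization constraint, consider
\[
\mathcal E_\eps(\Phi)=\dua\Phi{H_0\Phi}+\alpha\|\Phi-\Psi_*\|^2+\frac1{2\eps}\int\frac{(\rho_\Phi-\rho)^2}\rho+\frac1{2\eps}|\xi_\Phi-\xi|^2.
\]
The third term controls $\eps^{-1}(\|\Phi\|^2-1)^2$. So $\mathcal E_\eps$ is coercive by \eqref{eq:basic}, and it is weakly lower semicontinuous. Let $\Psi=\Psi_\eps$ be a minimizer and $u=u_\Psi$. From $\mathcal E_\eps(\Psi)\le\mathcal E_\eps(\Psi_*)=\FLL(\rho,\xi)$ we get
\begin{equation}\label{eq:pen}
\|\Psi\|_Q\le C,\qquad\|\rho_\Psi-\rho\|_2^2+|\xi_\Psi-\xi|^2\le C\eps.
\end{equation}
Any weak limit point $\Psi'$ as $\eps\to0$ satisfies the constraints, and
\[
\dua{\Psi'}{H_0\Psi'}+\alpha\|\Psi'-\Psi_*\|^2\le\FLL(\rho,\xi).
\]
Hence $\Psi'=\Psi_*$, and $\Psi_\eps\to\Psi_*$ in $\HC$.

Until Step 6, we write
\[
v=\frac{\rho_\Psi-\rho}{\eps\rho}\in L^2(\Omega),\qquad j=\frac{\xi_\Psi-\xi}\eps,\qquad H=H(v,j)+\alpha.
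\]
The first and second variations of $\mathcal E_\eps$ give
\begin{gather}
H\Psi=\alpha\Psi_*,\label{eq:EL}\\
\dua\chi{H\chi}+\frac2\eps\Big(\int\frac{T_\chi^2}\rho+|t_\chi|^2\Big)\ge0\qquad(\chi\in Q_0).\label{eq:second}
\end{gather}
By Lemma~\ref{lem:split}, $\Psi\in\DC$. Thus $u$, $\rho_\Psi$ and $v$ lie in $H^2$, though not yet with uniform bounds. Pair \eqref{eq:EL} with $\partial_m\Psi$ and use \eqref{eq:force}; then pair it with $\Psi$. Since $v\rho_\Psi-v\rho=\eps v^2\rho\ge0$, we find for small $\eps$
\begin{equation}\label{eq:jv}
|j|\le C,\qquad\int v\rho\le\int v\rho_\Psi\le C.
\end{equation}

\medskip\noindent\emph{Step 2: Trial states and a first bound on $K$.}
Let $h=-\Delta+v$ on $L^2(\Omega)$, and set
\[
K=\max\{K_*,-\inf\operatorname{spec}h\},\qquad\ell=K^{-1/2}.
\]
The constant $K_*$ is fixed in this step. We take it large enough that all balls of radius comparable to $\ell$ used below embed in $\Omega$.

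Suppose that $K>K_*$. IMS localization of the ground state of $h$ gives a real normalized $\varphi\in H^1$, supported in a ball of radius $C\ell$, with $\dua\varphi{h\varphi}\le-K/2$. In particular $\int v\varphi^2<0$. By the definition of $v$ this implies
\begin{equation}\label{eq:phi}
\int\varphi^2\rho_\Psi\le C.
\end{equation}
For $p\in2\pi\ZZ^3$ let $e_p=(\rho/N)^{1/2}e^{\ii p\cdot x}$. These orbitals are normalized. By \eqref{eq:jv} and $\rho\in H^2$,
\[
\dua{e_p}{he_p}\le|p|^2+C,\qquad|\dua{e_p}{e_{p'}}|\le C|p-p'|^{-2}\quad(p\neq p'),\qquad|\dua\varphi{e_p}|\le C\ell^{3/2}.
\]
Fix $p_3,\dots,p_N$, and let $p_2=p$ range over
\[
\mathcal P=\{p\in2\pi\ZZ^3:\ \sqrt K/8\le|p|\le\sqrt K/4\}.
\]
Put $\psi_1=\varphi$ and $\psi_a=e_{p_a}$ for $a\ge2$. Choose $p_3,\dots,p_N$ far enough apart, and then $K_*$ large. Then $\#\mathcal P\ge c\ell^{-3}$, and the Gram matrix $\mathsf G$ of the $\psi_a$ satisfies $\mathsf G\ge1-\frac1{8N}$. Let $\chi_p$ be the normalized determinant of the $\psi_a$ with all spins up, multiplied by the ground state $\Phi_0$ of $\Hf$.

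The matrix $\mathsf B_{ab}=\dua{\psi_a}{(h+K)\psi_b}$ is nonnegative, with trace at most $(N-\frac7{16})K+C$. Therefore
\[
\Big\langle\chi_p,\sum_k(h_k+K)\chi_p\Big\rangle=\Tr(\mathsf G^{-1}\mathsf B)\le\big(N-\tfrac5{16}\big)K+C.
\]
The terms of $H$ that are linear in $q$ have zero expectation, because $\Phi_0$ is even. The remaining field terms have bounded expectation. So does $W$, because $w\in L^1$ and every pair of orbitals contains a bounded one. After enlarging $K_*$,
\begin{equation}\label{eq:neg}
\dua{\chi_p}{H\chi_p}\le-K/4\qquad(p\in\mathcal P).
\end{equation}

Expand the determinant in the first particle and use the antisymmetry of $u(x)$ in the others. This gives
\begin{equation}\label{eq:Tp}
T_{\chi_p}(x)=\sum_{a=1}^Nc_a\re\Big(\overline{\psi_a(x)}\dua{\Xi_a}{u(x)}\Big),\qquad|c_a|\le C.
\end{equation}
Here $\Xi_a\in\hh$ is the unit vector formed by the spins up, the ordered tensor product of the $\psi_b$ with $b\ne a$, and $\Phi_0$. We treat $a=1$ and $a\ge2$ differently.

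Write $\mathbb E$ for the average over $p\in\mathcal P$. Since $\rho$ is bounded, Bessel's inequality gives
\begin{equation}\label{eq:Bessel}
\mathbb E|\dua{\Xi_1}y|^2\le C\ell^3|y|^2\qquad(y\in\hh).
\end{equation}
For $a\ge2$, the vector $\Xi_a$ contains $\varphi(x_2)$. So $\dua{\Xi_a}{u(x)}$ is a component of $U(x)=\int\varphi(x_2)u(x)\,dx_2$. Exchanging particles $1$ and $2$ gives
\begin{equation}\label{eq:U}
\|U\|_2=\Big|\int\varphi u\Big|\le C\ell^{3/2}\Big(\int\varphi^2\rho_\Psi\Big)^{1/2},\qquad
\|\nabla U\|_2\le C\ell^{3/2}\Big(\int\varphi^2|\nabla_2u|^2\Big)^{1/2}.
\end{equation}
By antisymmetry, $t_{\chi_p}$ is a bounded multiple of $\re\int\varphi\dua{\Xi_1}{qu}$. Hence \eqref{eq:phi}, \eqref{eq:Bessel} and \eqref{eq:U} yield
\begin{equation}\label{eq:avg}
\mathbb E\big(\|T_{\chi_p}\|_2^2+|t_{\chi_p}|^2\big)\le C\ell^3.
\end{equation}
Inserting \eqref{eq:neg} and \eqref{eq:avg} into \eqref{eq:second} gives $K\le C\ell^3/\eps$, that is,
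\begin{equation}\label{eq:epsl}
\eps\le C\ell^5.
\end{equation}
For small $\eps$ this also holds if $K=K_*$. Steps 3 and 4 cover both cases.

\medskip\noindent\emph{Step 3: Reduction to one particle.}
From \eqref{eq:pen} and \eqref{eq:epsl} we get $\|u\|_{2,\ell}^2\le C\ell^3$. In the notation of Lemma~\ref{lem:split}, equation \eqref{eq:EL} reads
\begin{equation}\label{eq:L}
L\Psi=NK\Psi+G_0,\qquad G_0=\alpha(\Psi_*-\Psi)-(W+Z+j\cdot q)\Psi,\qquad\|G_0\|\le C.
\end{equation}
Let $\beta=\sum_{k=0}^N\|L_ku\|_{2,\ell}$, and let $\eta$ be a cutoff at scale $\ell$. Apply \eqref{eq:split} to $\eta(x_1)\Psi$. Since $[L,\eta]=-2\ii\nabla\eta\cdot D_1-\Delta\eta$, we obtain
\[
\beta\le C\big(\ell^{-1/2}+\ell^{-1}\|D_1u\|_{2,\ell}\big).
\]
Next, $h\ge-K$ and $\nabla\rho\in L^6$ give
\[
\int\eta^2(v+K)\rho_\Psi\ge\int\eta^2v\rho\ge-\|\nabla(\eta\sqrt\rho)\|_2^2-K\int\eta^2\rho\ge-C\ell.
\]
Pairing $L_1u$ with $\eta^2u$ therefore yields $\|D_1u\|_{2,\ell}^2\le C(\ell+\ell^{3/2}\beta)$. The two inequalities together imply $\beta\le C\ell^{-1/2}$. In other words,
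\begin{equation}\label{eq:Ltame}
|L_0u|,\dots,|L_Nu|\ \text{ are tame.}
\end{equation}
Pairing \eqref{eq:L} with $L_0\Psi$ and using \eqref{eq:split} and \eqref{eq:pen}, we also get
\begin{equation}\label{eq:Hf}
\|\Hf\Psi\|^2\le CK.
\end{equation}

We now bound $u$ pointwise. We have
\[
-\tfrac12\Delta\rho_\Psi=(u,D_1^2u)-|D_1u|^2\le|u||L_1u|-v\rho_\Psi,
\]
and $v>0$ where $\rho_\Psi>\rho$. So $g=(\rho_\Psi-\rho)_+$ is a weak subsolution of $-\Delta g\le g'$, with $g'=2|u||L_1u|+|\Delta\rho|$. The local maximum principle \cite[Theorem~8.17]{GT} states that
\[
\|g\|_\infty\le C\big(\ell^{-3/2}\|g\|_{2,\ell}+\ell^{1/2}\|g'\|_{2,\ell}\big).
\]
By \eqref{eq:pen}, \eqref{eq:epsl} and \eqref{eq:Ltame}, the right-hand side is at most $C(1+\|u\|_\infty)$. Since $\|u\|_\infty^2\le C+\|g\|_\infty$, we conclude that $\|u\|_\infty\le C$.

\medskip\noindent\emph{Step 4: Regularity at scale $\ell$.}
Put $n=u/\sqrt\rho$, so that $|n|\le C$ and $v=(|n|^2-1)/\eps$. Let $G=(-\Delta+v)n$. We have
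\[
\sqrt\rho\,(D_1^2+v)n=(L_1-K)u+2\ii\nabla\sqrt\rho\cdot D_1n+n\Delta\sqrt\rho.
\]
Define the tame function $b=K+|L_0u|+|L_1u|+|\nabla\rho|^2+|\Delta\rho|$. Pointwise, $|q^2n|+|qn|^2\le Cb$. Expanding $D_1$ gives
\begin{equation}\label{eq:G}
|G|\le C\big(b+|\nabla\rho||\nabla n|+|q\nabla n|\big).
\end{equation}
For $r\le\ell$ put $X(r)=r^{1/2}\|\nabla^2n\|_{2,r}$ and $Y(r)=r^{1/2}\|G\|_{2,r}$. We estimate the three terms in \eqref{eq:G}. First, $\|b\|_{2,r}\le C\ell^{-1/2}$. Second, \eqref{eq:GN} gives
\[
\big\||\nabla\rho||\nabla n|\big\|_{2,r}\le\|\nabla\rho\|_4\|\nabla n\|_{4,r}\le Cr^{-1/4}(1+X(r))^{1/2}.
\]
Third, for a cutoff at scale $r$, again by \eqref{eq:GN},
\[
\int\eta^2|q\nabla n|^2=-\int\big(q^2n,\ \eta^2\Delta n+2\eta\nabla\eta\cdot\nabla n\big)\le C(\ell r)^{-1/2}(1+X(r)).
\]
It follows that
\begin{equation}\label{eq:Y}
Y(r)\le C(r/\ell)^{1/4}(1+X(r))^{1/2}.
\end{equation}

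The map $n(r\,\cdot)$ satisfies the equation of Lemma~\ref{lem:GL} with $\kappa=\eps/r^2$. It satisfies \eqref{eq:stab} because $h\ge-K$ and $Kr^2\le1$. Thus $(1+X(r))Y(r)\le1$ implies $X(r)\le C_0$. By \eqref{eq:Y} there is $c>0$ such that $(1+X(r))Y(r)\le1$ whenever $r\le c\ell$ and $X(r)\le C_0+1$. The function $X$ is continuous and tends to $0$ as $r\to0$. So it never reaches $C_0+1$ on $(0,c\ell]$. By covering, $X(\ell)\le C$, and then $Y(\ell)\le C$. Hence $|\nabla^2n|$, $|\nabla n|^2$ and $|G|$ are tame.

Sobolev's and Morrey's inequalities now give $|n(x)-n(y)|\le C(|x-y|/\ell)^{1/2}$ for $|x-y|\le\ell$. Suppose that $\big||n|^2-1\big|\ge1/2$ at some point. Then \eqref{eq:epsl} gives $\|\rho_\Psi-\rho\|_2^2\ge c\ell^3\ge c\eps^{3/5}$, which contradicts \eqref{eq:pen} for small $\eps$. So $\rho/2\le\rho_\Psi\le3\rho/2$.

Consequently $|v|\le C(|\Delta n|+|G|)$ is tame, and so are $|\nabla u|^2$ and $|\Delta u|$. The diamagnetic inequality and \eqref{eq:tame} in the variable $x_2$ give $|D_2u|^2\le2(u,L_2u)+CK$. Hence $\tau\le C(K+|L_0u|+|L_2u|)$ is tame. We have verified the hypotheses of Lemma~\ref{lem:inv}.

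Two further bounds follow. Summing over $C\ell^{-3}$ balls gives $\|v\|_2+\|\Delta u\|_2\le CK$. Combine this with \eqref{eq:Hf} and $\|\nabla_k\partial_m\Psi\|^2\le C\|\Delta_k\Psi\|\|\Hf\Psi\|$. Using also the tameness of $v$, we obtain
\begin{equation}\label{eq:forms}
\|\partial_m\Psi\|_K\le CK^{3/4},\qquad|\dua\chi{H\chi'}|\le C\|\chi\|_K\|\chi'\|_K\quad(\chi,\chi'\in Q_0).
\end{equation}

\medskip\noindent\emph{Step 5: $K$ is bounded.}
Let $\chi\in Q_0$. Then $T_\chi\in H^1$, since $u\in L^\infty\cap W^{1,6}$. Define
\[
f=\mathcal C^{-1}T_\chi,\qquad\chi'=S_f\Psi-2\|\Psi\|^{-2}\,(t_\chi-t_{S_f\Psi})\cdot\nabla_q\Psi.
\]
By \eqref{eq:T}, $T_{\chi-\chi'}=0$ and $t_{\chi-\chi'}=0$. So the penalty drops out of \eqref{eq:second}:
\begin{equation}\label{eq:corr1}
\dua{\chi-\chi'}{H(\chi-\chi')}\ge0.
\end{equation}
Lemma~\ref{lem:inv}, the bound $|t_{S_f\Psi}|\le C\|S_f\Psi\|$ and \eqref{eq:forms} give
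\begin{equation}\label{eq:corr2}
\|\chi'\|_K\le C\big(\|\nabla T_\chi\|_2+K^{4/5}\|T_\chi\|_{10/3}+K^{3/4}|t_\chi|\big).
\end{equation}

Suppose that $K>K_*$, and return to the trial states. Since $v$ is tame and $\dua\varphi{h\varphi}<0$, we have $\|\varphi\|_K^2\le CK$. Hence $\|\chi_p\|_K^2\le CK$. By \eqref{eq:tame}, also $\int\varphi^2(|\nabla u|^2+\tau)\le CK$. Now differentiate \eqref{eq:Tp}. By \eqref{eq:Bessel}, the term $a=1$ contributes at most
\[
C\ell^3\int\big(|\nabla\varphi|^2|u|^2+\varphi^2|\nabla u|^2\big)\le CK\ell^3
\]
to $\mathbb E\|\nabla T_{\chi_p}\|_2^2$. By \eqref{eq:U} and the tameness of $|\nabla\rho|^2$, each term $a\ge2$ contributes at most
\[
C\int\big((K+|\nabla\rho|^2)|U|^2+|\nabla U|^2\big)\le CK\ell^3.
\]
Together with \eqref{eq:avg}, this shows that for some $p$ the state $\chi=\chi_p$ satisfies
\[
\|T_\chi\|_2+|t_\chi|\le CK^{-3/4},\qquad\|\nabla T_\chi\|_2\le CK^{-1/4}.
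\]
Then $\|T_\chi\|_{10/3}\le C\|T_\chi\|_2^{2/5}\|T_\chi\|_{H^1}^{3/5}\le CK^{-9/20}$, and \eqref{eq:corr2} gives $\|\chi'\|_K\le CK^{7/20}$. By \eqref{eq:corr1}, \eqref{eq:neg} and \eqref{eq:forms},
\[
0\le-\tfrac14K+CK^{1/2+7/20}.
\]
Therefore $K\le C$ in all cases.

\medskip\noindent\emph{Step 6: The limit $\eps\to0$.}
We restore the index $\eps$. We have shown that $\|\Psi_\eps\|_\DC+\|v_\eps\|_2+|j_\eps|\le C$. Along a subsequence, $v_\eps\rightharpoonup v$ in $L^2$, $j_\eps\to j$ and $\Psi_\eps\rightharpoonup\Psi_*$ in $\DC$. The maps $u_{\Psi_\eps}$ are bounded in $H^2(\Omega,\hh)$ and converge in $L^2$. By interpolation they converge in $L^\infty\cap W^{1,3}$. We may therefore pass to the limit in \eqref{eq:EL}, and we obtain $H(v,j)\Psi_*=0$ together with (ii).

For uniqueness, note that $\Psi_*$ satisfies the hypotheses of Lemma~\ref{lem:inv} with $K=1$, by (ii) and $\tau\le C|u||(-\Delta_2+\Hf)u|$. Suppose that $(S_f+\zeta\cdot q)\Psi_*=0$. Pairing with $\partial_m\Psi_*$ and using \eqref{eq:T} gives $\zeta=0$. Then $f=0$ by Lemma~\ref{lem:inv}(a). This proves (i), and it shows that $(v,j)$ does not depend on $\alpha$.

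Let $\chi$ be as in (iii) for the state $\Psi_*$. Computed at $\Psi_\eps$, the quantities $T_\chi$ and $t_\chi$ tend to zero in $H^1$ and in $\RR^M$. By \eqref{eq:corr2} the corrections $\chi'$ tend to zero in $Q_0$. So \eqref{eq:corr1} gives $\dua\chi{(H(v,j)+\alpha)\chi}\ge0$. Letting $\alpha\to0$ proves (iii).

Finally, (ii) and \eqref{eq:basic} give $\dua\Phi{H(v,j)\Phi}\ge c\|\Phi\|_Q^2-C\|\Phi\|^2$. The min-max principle and the compactness of $Q_0\subset\HC$ yield (iv).
\end{proof}

\subsection{Proofs of Section~\ref{sec:diff}}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
(i) Let $\Psi$ be the optimizer, $u=u_\Psi$ and $H=H(v,j)$. We work in the Banach algebra $\mathcal A=H^1\cap L^\infty$, which contains $H^2$. For $\|g\|_{\mathcal A}\le1$, the state $\Psi_g=\prod_k(1+g(x_k))\Psi$ satisfies $\|\Psi_g-\Psi\|_Q\le C\|g\|_{\mathcal A}$. Its density is
\[
\rho_{\Psi_g}(x)=(1+g(x))^2\Big(u(x),\prod_{k\ge2}(1+g(x_k))^2u(x)\Big).
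\]
This is a polynomial map $\mathcal A\to\mathcal A$ with coefficients bounded by $C$. Its derivative at $0$ is $2\mathcal C$.

By Lemma~\ref{lem:inv} with $K=1$, $\mathcal C$ has an inverse of norm at most $C$ on $H^1$. To pass to $\mathcal A$, note that $\Psi$ is $H^2$ jointly in $(x_1,x_2)$. So $u$ is bounded in $H^{7/4}_{x_1}(H^{1/4}_{x_2})\subset L^\infty_{x_1}(L^{12/5}_{x_2})$, and H\"older's inequality gives $\|Pf\|_\infty\le C\|f\|_6$. The identity $\rho f=\mathcal Cf-(N-1)Pf$ then shows that $\mathcal C^{-1}$ has norm at most $C$ on $\mathcal A$. For $\|\sigma\|_{H^2}\le c$, the inverse function theorem gives $g$ with
\[
\rho_{\Psi_g}=\rho+\sigma,\qquad\|g\|_{\mathcal A}\le C\|\sigma\|_{H^2}.
\]

Put $d=\|\sigma\|_{H^2}+|\zeta|$ and $a=\xi+\zeta-\xi_{\Psi_g}$, so that $|a|\le Cd$. Let $\Psi'$ be $\Psi_g$ translated by $a$ in the variable $q$. It has density $\rho+\sigma$ and displacement $\xi+\zeta$. The coefficients of $H$ are quadratic in $q$, so
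\[
\dua{\Psi'}{H\Psi'}=\dua{\Psi_g}{H\Psi_g}+a\cdot\dua{\Psi_g}{(\nabla_qH_0+j)\Psi_g}+O(d^2).
\]
Since $H\Psi=0$, the first term equals $\dua{\Psi_g-\Psi}{H(\Psi_g-\Psi)}=O(d^2)$. By \eqref{eq:force}, the expectation in the second term vanishes at $g=0$, so that term is $O(d^2)$ too. Using $\Psi'$ as a trial state and $\FLL(\rho,\xi)=-\int v\rho-j\cdot\xi$ gives \eqref{eq:semi}.

(ii) The constants in \eqref{eq:semi} and the bounds on the multipliers are locally uniform. Applying \eqref{eq:semi} in both directions gives the Lipschitz property. On a small ball, $\FLL-C(\|\rho\|_{H^2}^2+|\xi|^2)$ has a supergradient at every point, so it is concave. A continuous concave function on an open convex subset of a separable Hilbert space is Fr\'echet differentiable on a dense $G_\delta$ set \cite{Asp}.

(iii) If a G\^ateaux derivative exists, \eqref{eq:semi} identifies it with $-(v,j)$ for every optimizer. This determines $j$, and $v$ up to a constant. The constant is fixed by $\FLL=-\int v\rho-j\cdot\xi$.

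Conversely, suppose that all optimizers have the multipliers $(v,j)$. Let $(\sigma_i,\zeta_i)\to0$, and choose optimizers $\Psi_i$ at $(\rho+\sigma_i,\xi+\zeta_i)$ with multipliers $(v_i,j_i)$. By Theorem~\ref{thm:main}(ii) and the continuity of $\FLL$, every subsequence has a further subsequence along which $\Psi_i$ converges in $\HC$ to an optimizer at $(\rho,\xi)$. Passing to the limit as in Step 6 and using uniqueness, we get $v_i\rightharpoonup v$ in $L^2$ and $j_i\to j$. So $v_i\to v$ in $H^{-2}$. Now \eqref{eq:semi}, based at $(\rho+\sigma_i,\xi+\zeta_i)$, gives
\[
\FLL(\rho+\sigma_i,\xi+\zeta_i)\ge\FLL(\rho,\xi)-\int v\sigma_i-j\cdot\zeta_i-o(\|\sigma_i\|_{H^2}+|\zeta_i|).
\]
Together with \eqref{eq:semi} at $(\rho,\xi)$, this is Fr\'echet differentiability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PL}]
Let $\Psi$ be an optimizer with multipliers $(v,j)$. Under either hypothesis, \eqref{eq:semi} implies $\int(v'-v)\sigma+(j'-j)\cdot\zeta\ge0$ for all $\zeta$ and all $\sigma\in H^2$ with $\int\sigma=0$. So $j'=j$ and $v'-v$ is constant. Thus $\Psi$ is an eigenstate of $H(v',j')$, with eigenvalue $\dua\Psi{H(v',j')\Psi}$.
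\end{proof}

\subsection{Proofs of Section~\ref{sec:rep}}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
(i) Sufficiency is Theorem~\ref{thm:main}(i). Conversely, an eigenstate lies in $\DC$ by Lemma~\ref{lem:split}. So $u_\Psi\in H^2(\Omega,\hh)$, and $\rho_\Psi=|u_\Psi|^2\in H^2(\Omega)$.

(ii) A ground state with the pair $(\rho,\xi)$ minimizes $\Tr H_0\Gamma$ among all density matrices with that pair. Hence $\FLL=\FL$ there.

Conversely, assume equality, and let $\Psi$ be an optimizer with multipliers $(v,j)$. Take any normalized $\Phi\in\DC$, and put $\sigma=\rho-\rho_\Phi\in H^2$ and $\zeta=\xi-\xi_\Phi$. For small $s>0$, mix an optimizer at $(\rho+s\sigma,\xi+s\zeta)$ with $\Phi$, using the weights $1/(1+s)$ and $s/(1+s)$. The mixture has the pair $(\rho,\xi)$. By \eqref{eq:semi},
\[
(1+s)\FL(\rho,\xi)\le\FLL(\rho,\xi)-s\int v\sigma-s\,j\cdot\zeta+s\dua\Phi{H_0\Phi}+O(s^2).
\]
Insert $\FL=\FLL=-\int v\rho-j\cdot\xi$, divide by $s$ and let $s\to0$. This gives $\dua\Phi{H(v,j)\Phi}\ge0$. So $\Psi$ is a ground state.
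\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Let $f_1,\dots,f_6$ be the functions $\sqrt2\cos2\pi x^a$ and $\sqrt2\sin2\pi x^a$, $a=1,2,3$. A ground state of $H_0$ has two electrons in the constant orbital and one in $\operatorname{span}\{f_a\}\otimes\CC^2$. The densities of ground-state ensembles are therefore the functions
\[
2+\sum_{a,b}\gamma_{ab}f_af_b,
\]
where $\gamma$ is any real nonnegative $6\times6$ matrix of trace one. The products $f_af_b$ span a space of dimension $1+6+12=19$. So these densities form a convex set of dimension $18$.

For a pure ground state, $\gamma$ has rank at most $4$, since the third orbital has two spin components, each with a real and an imaginary part. Such matrices of trace one form a semialgebraic set of dimension $24-6-1=17$. Hence some ensemble density $\rho\ge2$ does not belong to a pure ground state of $H_0$. Since $\FLL(\rho)$ is attained, $\FLL(\rho)>\inf\operatorname{spec}H_0=\FL(\rho)$. The last assertion follows from Theorems~\ref{thm:main} and~\ref{thm:rep}(ii).
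\end{proof}

\end{document}
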